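\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage,hyperref}

\newcommand{\Sicog}{\textsc{Sicog}}
\newcommand{\occ}{\mathrm{occ}}
\newcommand{\str}{\mathrm{str}}
\newcommand{\lo}{\mathrm{lo}}
\newcommand{\hi}{\mathrm{hi}}
\newcommand{\dep}{\mathrm{depth}}
\newcommand{\up}{\mathrm{up}}
\newcommand{\out}{\mathrm{out}}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\title{String Indexing for Consecutive Occurrences with Gaps:\\ Linear Space and Lower Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A consecutive occurrence of a pattern $P$ in a string $S$ is a pair of occurrences of $P$ with no third occurrence between them. The string indexing for consecutive occurrences with gaps problem (\Sicog) asks for an index that, given $P$ and an interval $[\alpha,\beta]$, reports the consecutive occurrences whose distance lies in the interval. Let $n=|S|$ and $m=|P|$, and let $\occ$ be the output size. Navarro and Thankachan obtained optimal $O(m+\occ)$ time in $O(n\log n)$ space, and Bille et al.\ asked whether $o(n\log n)$ space is possible.

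We give the first output-sensitive solutions below $n\log n$ space. For any constant $\epsilon\in(0,1)$ and any $1\le t\le\log^{1-\epsilon}n$, we obtain $O((n\log n)/t)$ space and $O(m+t\cdot\occ)$ time. We also obtain linear space and $O(m+(1+\occ)\log^{1+\epsilon}n)$ time, with support for counting and for selection by rank. We then prove two lower bounds for binary strings. On a pointer machine, optimal time requires $\Omega(n\log n)$ space. Among indexes that treat the distance as a black-box score, our first trade-off is optimal for every $t$ in its range, however the index is encoded.
\end{abstract}

\noindent{\small\textbf{\textit{Keywords---}} String indexing, consecutive occurrences, function inversion, lower bounds}

\section{Introduction}

A string index stores a string $S$ so that the occurrences of a query pattern $P$ can be found without scanning $S$. Often one also wants to know how these occurrences are spaced. A pair of positions $(x,y)$, $x<y$, is a \emph{consecutive occurrence} of $P$ if $P$ starts at $x$, at $y$, and nowhere in between. Its \emph{distance} is $y-x$. The \emph{string indexing for consecutive occurrences with gaps} problem (\Sicog) is to preprocess $S$ for the first of the following queries. We also consider the other two.
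\begin{itemize}
\item $\textsf{report}(P,\alpha,\beta)$: return the consecutive occurrences of $P$ with distance in $[\alpha,\beta]$.
\item $\textsf{count}(P,\alpha,\beta)$: return their number.
\item $\textsf{select}(P,k)$: return the consecutive occurrence of $P$ with the $k$th smallest distance, with ties broken in a fixed way.
\end{itemize}
For example, $P=\texttt{A}$ occurs in $S=\texttt{ABRACADABRA}$ at positions $0,3,5,7,10$, and $\textsf{report}(P,3,4)$ returns $(0,3)$ and $(7,10)$.

Navarro and Thankachan~\cite{NT} solved \Sicog\ in optimal time and $O(n\log n)$ space. Bille, G{\o}rtz, Pedersen, Rotenberg, and Steiner~\cite{BGPRS} gave linear space solutions for reporting the $k$ closest or farthest consecutive occurrences, and for \Sicog\ when $\alpha$ or $\beta$ is fixed in advance. Each of these variants asks for a prefix of a sorted list. The general problem asks for a piece from the middle of the list, and they left open whether it can be solved in $o(n\log n)$ space.

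\subsection{Results and Techniques}

Throughout, $n=|S|$, $m=|P|\ge1$, and $\occ$ is the number of reported pairs. Space is measured in words unless bits are mentioned. To our knowledge, the only earlier linear space solution for \Sicog\ is to list all occurrences of $P$ and filter them. This can take $\Theta(n)$ time even when the output is empty. We show the following.

\begin{theorem}\label{thm:upper}
Let $S$ be a string of length $n$ and let $\epsilon\in(0,1)$ be a constant. There are data structures for $S$ with the following bounds.
\begin{enumerate}[(i)]
\item For any $t$ with $1\le t\le\log^{1-\epsilon}n$: space $O((n\log n)/t)$, \textsf{report} in $O(m+t\cdot\occ)$ time, and \textsf{count} in $O(m+\log\log n)$ time.
\item Space $O(n)$, \textsf{report} in $O(m+(1+\occ)\log^{1+\epsilon}n)$ time, and \textsf{count} and \textsf{select} in $O(m+\log^{1+\epsilon}n)$ time.
\end{enumerate}
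The bounds are worst case, and pairs are reported in order of distance.
\end{theorem}

Thus any unbounded slowdown per reported pair suffices for $o(n\log n)$ space. In linear space, the time per pair equals that of the $O(m+k\log^{1+\epsilon}n)$ solution in~\cite{BGPRS} for the $k$ closest pairs.

Theorem~\ref{thm:upper} remains true if $y-x$ is replaced by any \emph{score} $f(x,y)$ that is a nonnegative integer of $O(\log n)$ bits and can be evaluated in constant time. The approach of Navarro and Thankachan also works for such scores. Our second result shows that the slowdown cannot be avoided in two models, which we define precisely in Section~\ref{sec:lower}.

\begin{theorem}\label{thm:lower}
For every sufficiently large $n$ there is a binary string $S$ of length $n$ for which the following hold for all $1\le t\le\log n$, even if queries have $\alpha=\beta$ and $m\le\log n$.
\begin{enumerate}[(i)]
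\item A pointer machine structure that answers \textsf{report} by visiting at most $n^{0.01}+t\cdot\occ$ nodes has at least $(n\log n)/2^{O(t)}$ nodes.
\item An index that works for every score function, given as a black box, and answers \textsf{report} with at most $n^{0.01}+t\cdot\occ$ score evaluations uses $\Omega((n\log^2n)/t)$ bits.
\end{enumerate}
\end{theorem}

Part~(i) concerns the actual distance and shows that optimal time needs $\Omega(n\log n)$ space on a pointer machine. Part~(ii) allows any encoding and matches Theorem~\ref{thm:upper}(i) up to a constant factor. It also shows that the time per pair in Theorem~\ref{thm:upper}(ii) is optimal for black-box scores up to a factor $O(\log^\epsilon n)$. We do not prove a lower bound for the actual distance on an unrestricted word RAM.

Like~\cite{NT,BGPRS}, we start from a heavy path decomposition of the suffix tree, which represents all consecutive occurrences by $O(n\log n)$ pairs. Linear space leaves only a constant number of bits for each pair. We first give every pair a name from which it can be recomputed. The order of the pairs by distance is then a permutation of the names, which is too large to store. However, we can evaluate it from name to rank by recomputing the pair and hashing its distance. Queries need the opposite direction, which we obtain by walking along the cycles of the permutation. Finally, an entropy-bounded interval tree picks out the pairs that belong to the query pattern.

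For the lower bounds we show that a random binary string can have $\Omega(n\log n)$ different consecutive occurrences, divided among queries whose outputs lie in almost disjoint parts of the string.

\subsection{Related Work}

Radoszewski~\cite{Rad} obtained linear space and optimal time for reporting overlapping consecutive occurrences with an upper bound on the distance. Bals et al.~\cite{Bals} support \textsf{count} in $O(m)$ time and linear space when $[\alpha,\beta]$ is fixed at construction time, and Pissis and Thankachan~\cite{PisT} reduce the space for a fixed upper bound $\beta$. In our structures both endpoints are part of the query. Akram and Mieno studied consecutive occurrences within a substring~\cite{AM1} and clusters of nearby occurrences~\cite{AM2}, using at least $n\log n$ space. There are also results for two patterns~\cite{BGPS} and for compressed strings~\cite{GGSS}.

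Inverting a permutation along its cycles goes back to Hellman~\cite{Hel}, and was used for succinct data structures by Munro et al.~\cite{MRRR}. General function inversion has been applied to gapped string indexing~\cite{BGLPRS}, to searching and selection in implicit sets~\cite{ACDI}, and to indexing with mismatches~\cite{BBM}. Kuszmaul and Kuszmaul~\cite{KK} invert general functions with an optimal trade-off for small query times. Our approach belongs to this line of work. It requires access by rank, and for linear space it can afford only $O(1)$ bits per element.

Several components adapt known ideas. Lemma~\ref{lem:lists} is a weighted form of ball inheritance~\cite{Cha88,CLP}, and Lemma~\ref{lem:cells} follows the relative tries of Belazzougui et al.~\cite{BBPV}. Given our hard string, Theorem~\ref{thm:lower}(i) follows from a counting argument of Chazelle~\cite{Cha90}; see Afshani and Nielsen~\cite{AN} for other pointer machine bounds on strings. Theorem~\ref{thm:lower}(ii) adapts the encoding argument for inverting permutations~\cite{Yao,DTT} to queries with large outputs.

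\subsection{Outline}

Section~\ref{sec:prelim} fixes notation and lists the tools we use. Section~\ref{sec:names} shows how to recompute pairs from names. Sections~\ref{sec:tradeoff} and~\ref{sec:linear} prove the two parts of Theorem~\ref{thm:upper}, and Section~\ref{sec:lower} proves Theorem~\ref{thm:lower}. Section~\ref{sec:ext} treats related queries.

\section{Preliminaries}\label{sec:prelim}

We use a word RAM with words of $\Theta(\log n)$ bits, and a character fits in a word. Logarithms are binary and $n$ is sufficiently large. Hidden constants may depend on $\epsilon$ and on a constant $\delta\in(0,1)$ chosen later. We make no claims about preprocessing time. We describe the data structures for a general score $f(x,y)$, $0\le x<y\le n$.

The \emph{suffix tree}~\cite{Wei} of $S\$$ has $n+1$ leaves, which we identify with the positions $0,\dots,n$. The leaves below a node form a range of the suffix array. We write $\str(v)$ for the string spelled from the root to $v$, and $D(v)$ for the set of consecutive occurrences of $\str(v)$. The \emph{locus} of $P$ is the highest node $v$ for which $\str(v)$ starts with $P$. The consecutive occurrences of $P$ are then $D(v)$. In $O(n)$ space we can find the locus, or learn that $P$ does not occur, in $O(m)$ time~\cite{FKS}, and find lowest common ancestors in constant time~\cite{HT}. We assume from now on that $P$ occurs.

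\paragraph{Heavy paths}
Join each internal node to a child with the most leaves below it. This divides the tree into \emph{heavy paths}~\cite{ST}, each ending in a leaf. The \emph{light depth} of a heavy path $h$ is the number of other heavy paths met on the way from the root to $h$. Let $L_h$ be the list of leaves below the top node of $h$ in increasing order of position, and let $n_h=|L_h|$. If $h$ hangs off $h'$, then $n_{h'}\ge2n_h$. Hence light depths are at most $\log(n+1)$, and $\sum_hn_h=O(n\log n)$.

\paragraph{Tools}
A \emph{key} is an integer of $O(\log n)$ bits. The following known structures answer queries in constant time.
\begin{itemize}
\item A bit vector of length $N$ supports rank and select in $O(N)$ bits~\cite{Cla}.
\item An increasing sequence of $g$ integers from $[1,u]$ supports access by index in $O(g\log(2u/g))$ bits. This is the \emph{Elias--Fano} encoding~\cite{Eli}.
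\item For an array of length $N$, an encoding of $O(N)$ bits returns the position of the minimum or maximum of a range~\cite{FH}, and the position of the nearest larger entry on either side of a given entry~\cite{Fis}. The array itself is not needed.
\item A \emph{minimal perfect hash function} maps a fixed set of $N$ keys bijectively to $[1,N]$, using $O(N+\log\log n)$ bits~\cite{SS,HagT}. A \emph{monotone} one maps each key of the set to its rank, using $O(N\log\log n)$ bits~\cite{BBPV}.
\end{itemize}
We use $O(n)$ instances of the first three tools. Instances of the same kind are concatenated into one structure, and their offsets take $O(n)$ words in total.

We also use linear space structures for a set of keys that support dictionary lookups in constant time~\cite{FKS}, finding some key in a query interval in constant time~\cite{ABR}, and predecessor search in $O(\log\log n)$ time~\cite{Wil}. Finally, a priority queue on $O(\log n)$ keys takes constant time per operation~\cite{PT}.

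\section{Naming the Consecutive Occurrences}\label{sec:names}

In this section we give every consecutive occurrence a name from which it can be recomputed. First we need access to the lists $L_h$, which are too long to store explicitly.

\begin{lemma}\label{lem:lists}
Given $h$ and $r$, we can return $L_h[r]$ using either
\begin{enumerate}[(a)]
\item $O(n\log^\delta n)$ space and $O(1)$ time, or
\item $O(n)$ space and $O(\log^\delta n)$ time.
\end{enumerate}
\end{lemma}
\begin{proof}
The list at light depth $0$ is $0,1,\dots,n$. For each $j\ge1$ we choose a number $\up(j)<j$. Let $h$ have light depth $j$, and let $h'$ be the path of light depth $\up(j)$ above it. Then $L_h$ is a subsequence of $L_{h'}$. We store the indices of this subsequence in Elias--Fano encoding, using $O(\log(n_{h'}/n_h))$ bits per element. A query follows these links until it reaches light depth $0$.

Suppose that each integer lies in at most $\rho$ of the intervals $(\up(j),j]$. Consider a leaf whose path from the root meets the heavy paths $h_0,\dots,h_k$. Up to a constant factor, the number of bits spent on it is
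\[
\sum_{j=1}^k\log\frac{n_{h_{\up(j)}}}{n_{h_j}}\le\rho\sum_{i=1}^k\log\frac{n_{h_{i-1}}}{n_{h_i}}\le\rho\log(n+1).
\]
So the space is $O(\rho n)$ words.

Write $j$ in base $B=\lceil\log^\delta n\rceil$, which takes $O(1)$ digits. Let its lowest nonzero digit have weight $B^a$. For (a), obtain $\up(j)$ by setting this digit to zero. A query then follows $O(1)$ links. If $i\in(\up(j),j]$, then $j$ is a multiple of $B^a$ in $[i,i+B^{a+1})$, so $\rho=O(B)$. For (b), let $\up(j)=j-B^a$. A query then follows $O(B)$ links. If $i\in(\up(j),j]$, then $j$ is the unique multiple of $B^a$ in $[i,i+B^a)$, so $\rho=O(1)$.
\end{proof}

\paragraph{Lifetimes}
Fix a heavy path $h=v_1,\dots,v_\ell$, listed from the top. For $x\in L_h$, let $e(x)$ be the largest $d$ such that $x$ is in the subtree of $v_d$. We find $e(x)$ in constant time from the lowest common ancestor of $x$ and $v_\ell$. Let $s_d\ge1$ be the number of $x$ with $e(x)=d$. For $x<y$ in $L_h$ define
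\[
\lo(x,y)=\max\{e(z):z\in L_h,\ x<z<y\},\qquad\hi(x,y)=\min\{e(x),e(y)\},
\]
where the maximum of the empty set is $0$. Then $(x,y)\in D(v_d)$ exactly when $\lo(x,y)<d\le\hi(x,y)$. In this case we say, as in~\cite{BGPRS}, that the pair is \emph{alive} at $d$. Let $Z_h$ be the set of pairs that are alive at some $d$.

\begin{lemma}\label{lem:entropy}
Summed over all heavy paths, $\sum_h\sum_ds_d\log(2n_h/s_d)=O(n\log n)$.
\end{lemma}
\begin{proof}
Consider a leaf $x$ whose path from the root meets $h_0,\dots,h_k$. On $h_i$ it contributes $\log(2n_{h_i}/s_{e(x)})$, and $s_{e(x)}\ge n_{h_{i+1}}$ when $i<k$. Its contributions therefore telescope to at most $k+1+\log(n+1)$.
\end{proof}

\paragraph{Slots}
Order the elements of $L_h$ by the value of $e$, breaking ties by position, and denote this order by $\prec$. Each index $r$ of $L_h$ has two \emph{slots}. Let $z=L_h[r]$.
\begin{itemize}
\item The first slot names the pair $(z,L_h[r+1])$, provided $r<n_h$.
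\item Let $x$ and $y$ be the nearest elements to the left and right of $z$ in $L_h$ that are larger than $z$ under $\prec$. The second slot names $(x,y)$, provided both exist and $e(z)<\hi(x,y)$.
\end{itemize}
A slot that names no pair is \emph{void}.

\begin{lemma}\label{lem:slots}
The nonvoid slots of $h$ are in bijection with $Z_h$. At most $n_h$ pairs of $Z_h$ have $\lo=0$. For $d\ge1$, at most $s_d$ pairs have $\lo=d$, and at most $2s_d$ have $\hi=d$.
\end{lemma}
\begin{proof}
The first slots name exactly the pairs that are adjacent in $L_h$, which are those with $\lo=0$. Let $(x,y)\in Z_h$ be any other pair, and let $z$ be the $\prec$-largest element between $x$ and $y$. Then $e(z)=\lo(x,y)<\hi(x,y)$, so the second slot of $z$ names $(x,y)$. Conversely, if the second slot of $z$ names $(x,y)$, then $z$ is the $\prec$-largest element between them. Hence $z$ is unique, $\lo(x,y)=e(z)$, and $(x,y)\in Z_h$. This gives the bijection and the bounds for $\lo$. A pair of $Z_h$ with $\hi=d$ belongs to $D(v_d)$ and has an endpoint with $e=d$. Each position is an endpoint of at most two pairs of $D(v_d)$.
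\end{proof}

We store the nearest larger entry encoding for the order $\prec$ on each list, using $O(n\log n)$ bits in total. Given a slot, we can now decide whether it is void, and otherwise compute its pair together with $\lo$ and $\hi$. This takes $O(1)$ list accesses and constant additional time.

\section{An $O((n\log n)/t)$ Space Solution}\label{sec:tradeoff}

In this section we prove Theorem~\ref{thm:upper}(i). We need to retrieve the pairs of $Z_h$ in order of score, and to skip those that are not alive at the locus. We describe one tool for each task.

\paragraph{Sorted access}
Suppose that the elements $1,\dots,N$ have distinct keys, where $N=\Theta(n)$, and that the key of an element can be computed in time $\tau$. A \emph{sorted access} takes a rank $r$ and returns the element with the $r$th smallest key.

\begin{lemma}[see~\cite{Hel,MRRR}]\label{lem:invert}
For a permutation $\pi$ of $[1,N]$ and an integer $t\ge1$, there is a structure of $O(N+(N/t)\log N)$ bits that computes $\pi^{-1}(r)$ with $O(t)$ evaluations of $\pi$ and $O(t)$ additional time.
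\end{lemma}
\begin{proof}
On each cycle longer than $t$, mark every $t$th element in a bit vector. For each marked element, store the preceding marked element of its cycle. Starting at $r$, apply $\pi$ until an element that maps to $r$ is found. The first time a marked element is met, jump to the element stored there.
\end{proof}

\begin{corollary}\label{cor:sorted}
Sorted access can be supported in $O(t\tau)$ time with $O(n\log\log n+(n/t)\log n)$ bits.
\end{corollary}
\begin{proof}
Store a monotone minimal perfect hash function for the keys. It lets us evaluate the permutation that sends an element to the rank of its key in $O(\tau)$ time. Now apply Lemma~\ref{lem:invert}.
\end{proof}

\paragraph{Weighted search trees}
For a heavy path $h=v_1,\dots,v_\ell$, give the numbers $0,\dots,\ell$ the weights
\[
p_0=\frac13,\qquad p_d=\frac{s_d}{3n_h}+\frac1{3d(d+1)}\quad(d\ge1).
\]
The weights sum to at most $1$. Build a binary search tree $R_h$ on these numbers by putting a weighted median at the root and recursing. A subtree rooted at depth $i$ has weight at most $2^{-i}$. Thus $\dep(0)\le1$, and for $d\ge1$,
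\begin{equation}\label{eq:depth}
\dep(d)\le\min\{\log(3n_h/s_d),\ \log(3d(d+1))\}.
\end{equation}

We store sequences over $\{0,\dots,\ell\}$ as \emph{wavelet trees}~\cite{GGV} of shape $R_h$. At each node $u$, take the subsequence of values that lie in the subtree of $u$. Three bit vectors record which of these are smaller than, equal to, and larger than $u$. An entry of value $d$ thus costs $O(1+\dep(d))$ bits. Given $r$ and $d$, we walk from the root to $d$ with $O(1)$ rank queries per node. This tells us how many of the first $r$ entries are smaller than $d$, and how many of them equal $u$ for each node $u$ on the way.

The \emph{split node} of a pair in $Z_h$ is the lowest common ancestor $u$ of $\lo+1$ and $\hi$ in $R_h$. It satisfies $\lo<u\le\hi$ and $\dep(u)\le\dep(\hi)$, and its subtree contains every $d$ at which the pair is alive.

\subsection{Data Structure}

Besides the suffix tree, the data structure has three parts.

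\paragraph{Access part}
We store the lists as in Lemma~\ref{lem:lists}(a) with $\delta=\epsilon$, together with the nearest larger entry encodings.

Fix a light depth $j$. The heavy paths of light depth $j$ have disjoint suffix array ranges. We identify index $r$ of $L_h$ with the $r$th index in the range of $h$, and give two void slots to each index that is in no range. This numbers the slots of light depth $j$ from $1$ to $N=2(n+1)$. Bit vectors marking the ends of the ranges, and an array of pointers to the paths, translate a slot number into $h$ and $r$ in constant time.

A slot of $h$ that names $(x,y)$ gets the key
\[
(\text{start of the range of }h,\ f(x,y),\ \text{slot number}),
\]
and a void slot gets the key $(n+1,0,\text{slot number})$. We compare keys lexicographically. They are distinct and can be computed from the slot number. We build the structure of Corollary~\ref{cor:sorted} for them with parameter
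\[
t_j=\lceil\min\{t,(j+1)^{1-\epsilon}\}\rceil.
\]
In key order the pairs of each path are contiguous and sorted by score. From now on we regard $Z_h$ as an array in this order, and store its offset with $h$. To \emph{fetch} $Z_h[r]$ means to compute this pair together with its values $\lo$ and $\hi$. A fetch takes $O(t_j)$ time.

\paragraph{Filter part}
For each heavy path $h$ we store the following.
\begin{itemize}
\item A predecessor structure on the score and index of every $\lceil\log n\rceil$th pair of $Z_h$.
\item The tree $R_h$ and three wavelet trees, for the sequences of $\lo$ values, $\hi$ values, and split nodes of $Z_h$.
\item For each node $u$ of $R_h$, the increasing list $G_u$ of indices of the pairs with split node $u$, in Elias--Fano encoding. With it we store a range minimum encoding of their $\lo$ values and a range maximum encoding of their $\hi$ values.
\end{itemize}

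\paragraph{Short patterns}
For each node $v$ within $\log^\epsilon n$ edges of the root, we store $D(v)$ explicitly, sorted by score. On its distinct scores we store a predecessor structure and the interval structure of~\cite{ABR}, with pointers into the sorted array.

\paragraph{Space analysis}
By Lemma~\ref{lem:slots} and~\eqref{eq:depth}, the three wavelet trees of $h$ use $O(\sum_ds_d\log(2n_h/s_d))$ bits. The numbers $2^{-1-2\dep(u)}$ sum to at most $1$ over the nodes of a binary tree. Gibbs' inequality therefore gives
\[
\sum_u|G_u|\log\frac{|Z_h|}{|G_u|}\le\sum_u|G_u|\,(1+2\dep(u)),
\]
so the lists $G_u$ satisfy the same bound as the wavelet tree of split nodes. The range encodings use $O(n_h)$ bits, and the predecessor structure uses $O(1+n_h/\log n)$ words. By Lemma~\ref{lem:entropy}, the filter part takes $O(n)$ words in total.

The lists $L_h$ and the part for short patterns take $O(n\log^\epsilon n)$ words. The nearest larger entry encodings and the numbering of slots take $O(n)$ words. The sorted access structures take
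\[
O\Big(n\log\log n+\sum_{0\le j\le\log(n+1)}\frac n{t_j}\Big)=O\Big(n\log^\epsilon n+\frac{n\log n}t\Big)
\]
words. Since $t\le\log^{1-\epsilon}n$, the total is $O((n\log n)/t)$.

\subsection{Algorithm}\label{sec:algorithm}

We first find the locus of $P$. If $m\le\log^\epsilon n$, its pairs are stored explicitly. To report, we find one score in $[\alpha,\beta]$ and scan the array in both directions. To count, we use two predecessor searches.

Otherwise, let the locus be $v_d$ on the heavy path $h$. We find the range $(r_1,r_2]$ of indices of $Z_h$ whose scores lie in $[\alpha,\beta]$. For each endpoint, a predecessor search among the samples leaves $O(\log n)$ candidates, and we finish by binary search with $O(\log\log n)$ fetches.

Let $A(r)$ be the number of pairs among $Z_h[1],\dots,Z_h[r]$ with $\lo<d$, minus the number with $\hi<d$. The wavelet trees compute $A(r)$, and \textsf{count} returns $A(r_2)-A(r_1)$.

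For \textsf{report} we visit each node $u$ on the path in $R_h$ from the root to $d$. The wavelet tree of split nodes gives the range of $G_u$ whose entries lie in $(r_1,r_2]$. We process a nonempty range as follows. If $d\le u$ we find its entry of minimum $\lo$, and otherwise its entry of maximum $\hi$. We fetch the corresponding pair. If it is not alive at $d$, we are done with the range. If it is alive, we recurse to its left, list the pair, and recurse to its right. Finally, we merge the lists from the different nodes $u$ with a priority queue.

\paragraph{Correctness}
The consecutive occurrences of $P$ are the pairs of $Z_h$ alive at $d$. Since $\hi<d$ implies $\lo<d$, the number of alive pairs among the first $r$ is $A(r)$.

Every alive pair has its split node on the path from the root to $d$. Consider a pair with split node $u$, so that $\lo<u\le\hi$. If $d\le u$, the pair is alive exactly when $\lo<d$. If $d>u$, it is alive exactly when $\hi\ge d$. In both cases, if the entry we test is not alive, then no entry of its range is. Hence each alive pair with index in $(r_1,r_2]$ is listed exactly once. Each list is in order of index, and therefore of score.

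\paragraph{Time analysis}
The locus is at most $m$ edges from the root, so $d\le m+1$ and $h$ has light depth $j\le m$. By~\eqref{eq:depth} we visit $O(\log(m+1))$ nodes of $R_h$. A node that contributes $k$ pairs causes at most $2k+1$ fetches. Merging takes constant time per list and per pair. If a fetch takes time $\phi$, the query therefore takes time
\begin{equation}\label{eq:time}
O\big(m+(\log(m+1)+\log\log n+\occ)\cdot\phi\big),
\end{equation}
without the term $\occ$ in the case of \textsf{count}. Here $\phi=O(t_j)=O(\min\{t,m^{1-\epsilon}\})$. Since $m>\log^\epsilon n$, we have $\log\log n=O(\log m)$. So~\eqref{eq:time} is $O(m+t\cdot\occ)$, and Theorem~\ref{thm:upper}(i) follows.

\section{A Linear Space Solution}\label{sec:linear}

The filter part already has linear size, and Lemma~\ref{lem:lists}(b) stores the lists in linear space. The remaining obstacle is the monotone hash function, which cannot in general be stored in $O(1)$ bits per key~\cite{AFK}. We replace exact ranks by approximate ones.

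Consider again $N=\Theta(n)$ distinct keys, and let $F=\lceil\log^\delta n\rceil$. Cut the sorted keys into \emph{cells} of $F$ consecutive keys, where the last cell may be smaller.

\begin{lemma}\label{lem:cells}
There is a structure of $O(n)$ bits that, given a key of the set, returns the number of its cell in $O(F)$ time.
\end{lemma}
\begin{proof}
Let $c=\lceil1/\delta\rceil$. For $a=1,\dots,c$, cut the sorted keys into \emph{groups} of level $a$, each with $F^a$ keys except possibly the last. The groups of level $1$ are the cells. Since $F^c\ge\log n$, a predecessor structure on the minima of the groups of level $c$ takes $O(n)$ bits. It finds the top group of a key in $O(\log\log n)=O(F)$ time. It remains to descend from a group to the correct subgroup.

View keys as binary strings of equal length. For each group of level at least $2$, build the compact trie of the at most $F$ minima of its subgroups. Its root represents their longest common prefix. A node stores pointers to its children, the range of leaves below it, the length of its string, and the value of its string modulo a prime $p\le\log^5n$. We call this value its fingerprint. The strings themselves are not stored. A trie takes $O(F\log\log n)$ bits and there are $O(n/F^2)$ tries, so they take $O(n)$ bits.

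To search for a key $w$, start at the root. At a node $u$, compare its fingerprint with that of the prefix of $w$ of the same length. Assume for now that equal fingerprints come only from equal strings. If they are equal and $u$ is internal, follow the next bit of $w$. If they are equal and $u$ is a leaf, then $w$ is the minimum of that subgroup.

If the fingerprints differ, then $w$ leaves the trie on the way into $u$. It compares with every leaf outside the subtree of $u$ in the same way as the leaves inside do. Moreover, it is either smaller than all leaves inside or larger than all of them. One bit that distinguishes these two cases thus determines the subgroup of $w$. We store these $c-1$ bits for each key in an array indexed by a minimal perfect hash function of the whole set. The search takes $O(F)$ time over all levels.

Call a key \emph{bad} if its search, carried out correctly, compares two different strings with equal fingerprints. A search makes $O(\log n)$ comparisons, and the difference of two distinct strings has $O(\log n)$ prime divisors. There are at least $\log^4n$ primes up to $\log^5n$. By averaging, some $p$ has only $O(n/\log^2n)$ bad keys. We use this $p$ and store the bad keys with their cells in a dictionary, which is consulted first.
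\end{proof}

\begin{lemma}\label{lem:sortedlinear}
Sorted access can be supported in $O((\tau+\log^\delta n)\log^{1+\delta}n)$ time with $O(n)$ bits.
\end{lemma}
\begin{proof}
Number the cells from $0$. For cell $i$ store a minimal perfect hash function $g_i$ of its keys. Each fits in a field of $O(F+\log\log n)=O(F)$ bits, so together they take $O(n)$ bits. Let $\pi$ map an element whose key $w$ lies in cell $i$ to $iF+g_i(w)$. This is a permutation of $[1,N]$, and by Lemma~\ref{lem:cells} we can evaluate it in $O(\tau+F)$ time. Apply Lemma~\ref{lem:invert} with $t=\lceil\log n\rceil$, which takes $O(n)$ bits.

The key of rank $r$ lies in cell $i=\lfloor(r-1)/F\rfloor$. We invert $\pi$ on the at most $F$ values of this cell, which gives all its elements. We then compute and sort their keys and return the element of rank $r-iF$. The time is $O(F\cdot\log n\cdot(\tau+F))$.
\end{proof}

\subsection{Data Structure}

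Set $\delta=\epsilon/3$. We keep the filter part from Section~\ref{sec:tradeoff} and drop the part for short patterns. In the access part we store the lists by Lemma~\ref{lem:lists}(b), and use Lemma~\ref{lem:sortedlinear} for each light depth.

\paragraph{Space analysis}
There are $O(\log n)$ sorted access structures of $O(n)$ bits each. Every other component takes $O(n)$ words. The total space is $O(n)$.

\subsection{Algorithm}

We answer \textsf{report} and \textsf{count} as for long patterns in Section~\ref{sec:algorithm}. The correctness proof and the bound~\eqref{eq:time} did not use a lower bound on $m$. For $\textsf{select}(P,k)$ we find the smallest $r$ with $A(r)\ge k$ by binary search, and fetch $Z_h[r]$. This is the $k$th alive pair. If there is no such $r$, then $P$ has fewer than $k$ consecutive occurrences.

\paragraph{Time analysis}
A key is computed in time $\tau=O(\log^\delta n)$, so a fetch takes time $\phi=O(\log^{1+2\delta}n)$. The term $(\log(m+1)+\log\log n)\phi$ in~\eqref{eq:time} is $O(\log^{1+\epsilon}n)$ if $m\le\log^3n$, and $O(m^{2/3}\log m)=O(m)$ otherwise. The binary search in \textsf{select} takes $O(\log n\cdot\log(m+1))$ time, which is within the same bound. This proves Theorem~\ref{thm:upper}(ii).

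\section{Lower Bounds}\label{sec:lower}

Both parts of Theorem~\ref{thm:lower} use the same string. In this section $q=(P,g)$ denotes the query $\textsf{report}(P,g,g)$ for the actual distance, and $\out(q)$ is its output. The \emph{endpoints} of a pair $(x,y)$ are $x$ and $y$. We cut the positions of the string into \emph{blocks} of $b=\lceil n^{0.01}\rceil$ consecutive positions.

\subsection{A Hard String}

\begin{lemma}\label{lem:hard}
There is a constant $c_0$ such that for all sufficiently large $n$ there exist a binary string $S$ of length $n$, a set $Q$ of queries with patterns of length at most $\log n$, and pairwise disjoint sets $X_q\subseteq\out(q)$, $q\in Q$, with the following properties.
\begin{enumerate}
\item $\sum_{q\in Q}|X_q|=\Omega(n\log n)$.
\item For each $q\in Q$, we have $|X_q|\ge n^{0.015}/2$ and $|\out(q)|=O(|X_q|)$.
\item For each $q\in Q$, the $2|X_q|$ endpoints of the pairs in $X_q$ lie in distinct blocks.
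\item For $q\ne q'$, at most $c_0$ blocks contain endpoints from both $X_q$ and $X_{q'}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $\lambda=\log n$ and choose $S$ uniformly at random. Call a pattern $P$ \emph{admissible} if its length $m$ lies in $[0.48\lambda,0.49\lambda]$ and no string of length $\lceil0.01\lambda\rceil$ occurs twice in it. Let $\kappa=\Theta(\log n)$ be the number of such lengths. By a union bound, at most a fraction $m^2n^{-0.01}\le1/2$ of the patterns of each such length are not admissible. Call a query $(P,g)$ admissible if $P$ is admissible and $2^m/8<g\le2^m/4$. There are at most $n^{0.98}$ admissible queries.

A \emph{match} of $(P,g)$ is a pair $(x,x+g)$ with $x\ge1$ and $x+g+m<n$ such that $P$ occurs at both endpoints and
\[
S[x-1]\ne S[x+g-1],\qquad S[x+m]\ne S[x+g+m].
\]
Then $[x,x+m)$ is a maximal interval of positions $z$ with $S[z]=S[z+g]$. In particular, a pair is a match of at most one query. A match is \emph{good} if it is a consecutive occurrence of $P$.

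\medskip\noindent\emph{There are many good matches.}
Fix an admissible query $(P,g)$ and $1\le x\le n/2$. The pair $(x,x+g)$ is a match with probability $4^{-m}/4$. Condition on any values of the $2m+4$ relevant characters that make it a match, and consider an occurrence of $P$ at a position $z\in(x,x+g)$. If it avoids these characters, it has probability $2^{-m}$. Such positions contribute at most $g2^{-m}\le1/4$ in total.

At most $2m$ positions $z$ remain, each close to one of the two given occurrences. By admissibility, two occurrences of $P$ overlap in fewer than $\lceil0.01\lambda\rceil$ characters. An occurrence at $z$ is therefore either impossible or fixes at least $0.47\lambda-1$ further characters. These positions contribute $o(1)$. Hence the match is good with probability at least $1/2$.

For one length $m$, the expected number of good matches of admissible queries is thus at least
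\[
\frac{2^m}2\cdot\frac{2^m}8\cdot\Big\lfloor\frac n2\Big\rfloor\cdot\frac{4^{-m}}8\ge\frac n{300}.
\]
The patterns of one length have at most $n$ consecutive occurrences altogether. So the total number $Y$ of good matches of admissible queries satisfies $Y\le\kappa n$ and $\mathbb E[Y]\ge\kappa n/300$. It follows that $Y\ge\kappa n/600$ with probability at least $1/600$.

\medskip\noindent\emph{Two different matches cover many positions.}
Consider two different matches of admissible queries $(P,g)$ and $(P',g')$, where the queries may be equal. Let $I_1,I_2$ be the intervals occupied by the two occurrences of $P$, from left to right, and define $I_1',I_2'$ likewise for $P'$. We claim that these four intervals cover at least $1.1\lambda$ positions.

Suppose not. Their lengths sum to at least $1.92\lambda$, so their overlaps sum to more than $0.82\lambda$. As $g$ and $g'$ exceed $2\lambda$, each interval meets at most one other. An overlap has length at most $0.49\lambda$. Hence both $I_1\cap I_1'$ and $I_2\cap I_2'$ are longer than $0.33\lambda$. Viewed as intervals of offsets in $P'$, these two overlaps have more than $0.17\lambda$ offsets in common. The substring of $P'$ at the common offsets occurs in $P$ at two places that are $|g-g'|$ apart. Since $P$ is admissible, $g=g'$. Now $I_1$ and $I_1'$ are intersecting maximal intervals of positions $z$ with $S[z]=S[z+g]$. They are therefore equal, and so are the two matches, which is a contradiction.

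\medskip\noindent\emph{Few blocks are shared.}
Fix admissible queries $q=(P,g)$ and $q'=(P',g')$, possibly equal. Say that they \emph{share} a block if it contains an endpoint of a match of $q$ and an endpoint of a different match of $q'$. For one block there are at most $(2b)^2$ ways to place the two matches. By the claim, each has probability at most $n^{-1.1}$. The probabilities of being shared, summed over the at most $2n/b$ blocks, therefore total at most $8bn^{-0.1}\le n^{-0.08}$.

Whether the block starting at $a$ is shared depends only on the characters within distance $2b$ of the five positions $a$, $a\pm g$, and $a\pm g'$. This set of characters meets the corresponding set of at most $25\cdot9=225$ blocks, including the block itself. Let $c_0=225\cdot26$. Any $c_0$ blocks include $26$ whose sets are pairwise disjoint, and whose events are therefore independent. So $q$ and $q'$ share $c_0$ or more blocks with probability at most $(n^{-0.08})^{26}=n^{-2.08}$. There are at most $n^{1.96}$ choices of $q$ and $q'$, so with probability $1-o(1)$ this happens for none of them.

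\medskip\noindent\emph{Choosing the queries.}
Fix a string for which $Y\ge\kappa n/600$ and no two admissible queries, equal or not, share $c_0$ blocks. Let $Q$ consist of the admissible queries $q$ with at least $\max\{n^{0.015},|\out(q)|/1200\}$ good matches. The other admissible queries have at most $n^{0.995}+\kappa n/1200$ good matches in total. Hence the queries of $Q$ have $\Omega(n\log n)$ good matches.

For $q\in Q$, let $X_q$ consist of its good matches that have no endpoint in a block that $q$ shares with itself. A position is an endpoint of at most two matches of $q$, so we discard at most $2c_0b$ matches, which is less than half. The four properties follow. For the third, note that the two endpoints of one pair lie in different blocks because $g>b$.
\end{proof}

\subsection{Pointer Machines}

A pointer machine structure is a directed graph of out-degree at most two, in which each node holds at most one position of $S$. Nodes with a constant number of pointers and positions can be split to meet this restriction. A query starts at up to $n^{0.01}$ nodes of its choice and visits further nodes by following pointers. All other computation is free. The usual requirement is that the query visits a node holding each reported item. We require less: for each reported pair, some visited node must hold a position in the same block as one of its endpoints.

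\begin{proof}[Proof of Theorem~\ref{thm:lower}(i)]
Take the string of Lemma~\ref{lem:hard}, let the structure have $s$ nodes, and let $c=c_0+1$. Fix $q\in Q$. The visited nodes are spanned by a forest of at most $n^{0.01}$ binary trees. By property~2, the forest has $O(t|X_q|)$ nodes. For each pair in $X_q$, mark one visited node whose position is in the block of an endpoint of the pair. By property~3, the marked nodes are distinct and their positions lie in distinct blocks.

Repeatedly cut off a lowest subtree that contains at least $c$ marked nodes. Each piece has at most $2c-1$ marked nodes, and fewer than $c$ are left over in each tree. By property~2 we get $\Omega(|X_q|)$ disjoint pieces, and at least half of them have $O(t)$ nodes. Describe each of these small pieces by its root and the sequences of pointers that lead from the root to $c$ of its marked nodes.

There are at most $s\cdot2^{O(t)}$ possible descriptions. Different pieces of one query have different roots. A description determines $c$ distinct blocks that all contain endpoints from $X_q$, so by property~4 it cannot arise from two different queries. Property~1 now gives $s\cdot2^{O(t)}=\Omega(n\log n)$.
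\end{proof}

\subsection{Black-Box Scores}

In this model an index is a string of $s$ bits, computed from $S$ and the score function $f$ in any way. The query algorithm is deterministic. It reads $S$ and the whole index for free, and is charged only for evaluating $f$. Our proof needs only scores that order the pairs by distance and differ in how they break ties.

\begin{proof}[Proof of Theorem~\ref{thm:lower}(ii)]
Take the string of Lemma~\ref{lem:hard}. Let $X=\bigcup_qX_q$, $N=|X|=\Omega(n\log n)$, and $K=\lfloor n^{0.004}\rfloor$. A \emph{coloring} is a map $\chi:X\to[1,K]$, extended by $0$ to all other pairs. It defines the score
\[
f_\chi(x,y)=(K+1)(y-x)+\chi(x,y).
\]
For a color $a\in[1,K]$, \emph{round $a$} consists of one query for each $(P,g)\in Q$, asking for the consecutive occurrences of $P$ with score $(K+1)g+a$. Together these queries report exactly the pairs of color $a$.

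Fix $\chi$ and its index. Let $E_a$ be the set of pairs of $X$ whose score is evaluated in round $a$. By property~2,
\[
\sum_{a=1}^K|E_a|\le\sum_{q\in Q}\big(Kn^{0.01}+t|\out(q)|\big)\le t'N,
\]
where $t'\ge1$ is a fixed constant multiple of $t$ that does not depend on $\chi$.

Consider the following random procedure, which is given an index and a set $C\subseteq[1,K]$ and guesses a coloring. It simulates the rounds $a\in C$ in increasing order, answering score evaluations from the colors it has assigned. Suppose round $a$ evaluates a pair of $X$ that has no color yet. With probability $1/(t'+1)$ the pair gets color $a$, and otherwise it gets a uniformly random color. At the end of round $a$, all reported pairs without a color get color $a$. After the last round, the remaining pairs get uniformly random colors.

Give this procedure the index of $\chi$. As long as its guesses are right, the simulation agrees with the true execution. Call a pair of $X$ \emph{free} if its color is in $C$ and it lies in no set $E_a$ for another color $a\in C$. Let $\Phi$ be the number of free pairs, and let $E=\sum_{a\in C}|E_a|$. Given that all earlier guesses were right, a pair gets its correct color with the following probability.
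\begin{itemize}
\item A free pair is colored in its own round, and is right with probability at least $1/(t'+1)$.
\item Any other pair colored during an evaluation is right with probability at least $t'/((t'+1)K)\ge2^{-2/t'}/K$. There are at most $E$ such pairs.
\item Every remaining pair is right with probability at least $1/K$.
\end{itemize}
Hence the procedure outputs $\chi$ with probability at least $K^{-N}2^\Gamma$, where
\[
\Gamma=\Phi\log\frac K{t'+1}-\frac{2E}{t'}.
\]

Now put each color in $C$ independently with probability $\rho=1/(4t')$. The sets $E_a$ do not depend on $C$. Thus $\mathbb E[E]\le\rho t'N$ and
\[
\mathbb E[\Phi]\ge\rho N-\rho^2\sum_a|E_a|\ge\tfrac34\rho N.
\]
So for every $\chi$ there is a set $C$ with
\[
\Gamma\ge\Gamma_0:=\rho N\Big(\frac34\log\frac K{t'+1}-2\Big)=\Omega\Big(\frac{n\log^2n}t\Big),
\]
where we used $t\le\log n$.

There are at most $2^{s+K}$ inputs to the procedure, and on each input the probabilities of its outputs sum to at most $1$. Summing over the $K^N$ colorings gives $2^{\Gamma_0}\le2^{s+K}$. Hence $s\ge\Gamma_0-K=\Omega((n\log^2n)/t)$.
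\end{proof}

\section{Extensions}\label{sec:ext}

The linear space structure can also report any interval of ranks.

\begin{corollary}
In $O(n)$ space we can, given $P$ and $k_1\le k_2$, report the consecutive occurrences of $P$ whose ranks by distance are $k_1,\dots,k_2$ in $O(m+(k_2-k_1+1)\log^{1+\epsilon}n)$ time.
\end{corollary}
\begin{proof}
Find the indices in $Z_h$ of the alive pairs of ranks $k_1$ and $k_2$ as in \textsf{select}. Then run the reporting procedure on the range between them.
\end{proof}

In particular, we can report the $k$ farthest consecutive occurrences in $O(m+k\log^{1+\epsilon}n)$ time. The query $\textsf{report}(P,m,n)$ gives the non-overlapping ones with the same time per pair. Bille et al.~\cite{BGPRS} note that their construction with this time per pair extends neither to the farthest pairs nor to a fixed lower bound on the distance.

Since the score is arbitrary, Theorem~\ref{thm:upper} also covers event sequences in which each character has a time stamp of $O(\log n)$ bits and gaps are measured in elapsed time.

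\section{Conclusion and Open Problems}

Consecutive occurrences can be reported, counted, and selected by distance in linear space, with close to logarithmic time per answer. For black-box scores, the space needed for $O(m+t\cdot\occ)$ time is $\Theta((n\log n)/t)$ for all $1\le t\le\log^{1-\epsilon}n$. On a pointer machine, optimal time needs $\Omega(n\log n)$ space.

The main question that remains is whether a word RAM can achieve $O(m+\occ)$ time in $o(n\log n)$ space for the actual distance. By Theorem~\ref{thm:lower}, such a solution must go beyond following pointers and must exploit the particular score $y-x$. It is also open whether the factor $\log^\epsilon n$ can be removed from the linear space bound.

\end{document}
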